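\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\HT}{\mathsf{HT}}
\newcommand{\IHT}{\mathsf{IHT}}
\newcommand{\AET}{\mathsf{AET}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FU}{\mathrm{FU}}

\begin{document}

\title{Arithmetical solutions to Hindman's Theorem for distal colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hindman's Theorem in $\ACA$, with no bound on the length of the sums or on the number of colors, for all colorings whose minimal limit sets are distal. The same holds for the Iterated Hindman Theorem and the Auslander--Ellis Theorem. Every PA degree over $0'''$ computes a solution to every computable instance of this kind, whatever the ordinal height of the distal system. When the whole limit set is weakly rigid, the degrees that solve all computable instances of the iterated theorem are exactly the PA degrees over $0''$. We then treat colorings that count gaps, which include the hard instances of Blass, Hirst, and Simpson and of Liao. Such counts can be nested along any well-ordering, and the resulting instances are still solvable in $\ACA$; the computable ones have $\Delta^0_5$ solutions. Finally, in any computable system, a computable point with a unique Auslander--Ellis partner has that partner computable from $0'''$.
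\end{abstract}

\maketitle

\section{Introduction}

Hindman \cite{H} proved that whenever the positive integers are finitely colored, some color class contains all nonempty finite sums of distinct members of an infinite set. We call this statement $\HT$. Furstenberg and Weiss \cite{FW} derived it from the Auslander--Ellis Theorem ($\AET$), which says that every point of a compact dynamical system is proximal to a uniformly recurrent point. Towsner \cite{T} later gave a short combinatorial proof.

Our references for computability theory and reverse mathematics are Soare \cite{So} and Simpson \cite{Si}. We write $P \gg Z$ if $P$ has PA degree relative to $Z$. The letters $u,v,w,x,y$ denote finite subsets of $\N = \{0,1,\dots\}$. We write $x<y$ if every element of $x$ is less than every element of $y$, and $x \geq n$ if $x$ is nonempty and $\min x \geq n$. A \emph{block sequence} is a sequence $y_0<y_1<\cdots$ of nonempty sets, and $\FU(y_j,y_{j+1},\dots)$ is the set of nonempty finite unions of the listed blocks. The Iterated Hindman Theorem ($\IHT$) says that for every sequence $c_0,c_1,\dots$ of finite colorings of the finite sets there is a block sequence such that each $c_i$ is constant on $\FU(y_i,y_{i+1},\dots)$. An instance of $\HT$ becomes an instance of $\IHT$ when $x$ is identified with $\sum_{s \in x}2^s$.

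Blass, Hirst, and Simpson \cite{BHS} showed that $\HT$ implies $\ACA$ and that $\HT$, $\IHT$, and $\AET$ are provable in $\ACA^+$. This raised the question of whether $\ACA$ proves $\HT$, and of whether computable instances have arithmetical solutions. Dzhafarov, Jockusch, Solomon, and Westrick \cite{DJSW} obtained $\ACA$ from sums of at most three terms and asked for better upper bounds, even for bounded sums. Carlucci, Ko{\l}odziejczyk, Lepore, and Zdanowski \cite{CKLZ} reduced three terms to two.

These lower bounds rest on one device: the color of a set counts those of its gaps that have some property. Liao \cite{L} generalized the device and nested it twice, and so obtained a computable coloring with no $\Pi^0_3$ solution. It is natural to hope that deeper nesting would climb the whole arithmetical hierarchy. On the side of upper bounds, Liu and Patey \cite{LP} showed that a solution can avoid any given nonarithmetical cone. They also proved $\HT$ in $\ACA$ for a class of \emph{simple} colorings modeled on the one in \cite{BHS}.

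Here we prove the full theorem in $\ACA$ under a dynamical hypothesis, and we show that nesting of this kind never leads beyond $\ACA$, even when continued into the transfinite. We do not settle whether $\ACA$ proves $\HT$, or its bounded versions, for arbitrary colorings. The following setting covers $\IHT$ and $\AET$ together.

\begin{defn}
A \emph{system} is a compact metric space $(\Omega,\rho)$ with continuous maps $T_0,T_1,\ldots:\Omega\to\Omega$. For $x=\{s_1<\dots<s_m\}$ put $T_x=T_{s_1}\circ\dots\circ T_{s_m}$, so that $T_{x\cup y}=T_xT_y$ when $x<y$. A point $d$ is an \emph{IP-limit} of a point $c$ if for every $n$ there is an $x\geq n$ with
\[
\rho(T_xc,d)<2^{-n} \quad\text{and}\quad \rho(T_xd,d)<2^{-n}.
\]
\end{defn}

A sequence of colorings $c_i$, with $k_i$ colors respectively, gives a point $c(i,u)=c_i(u)$ of the \emph{shift system}
\[
\Omega=\prod_{(i,u)}k_i, \qquad (T_se)(i,u)=e(i,u\cup\{s\}).
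\]
An IP-limit of this point yields a solution to $\IHT$, by Lemma \ref{blocks} below. For $\AET$ we take all the $T_s$ equal to one map $T$. An IP-limit of $c$ is then proximal to $c$.

\begin{defn}
The \emph{limit set} $L(c)$ consists of the points $e$ such that for every $n$ there is an $x\geq n$ with $\rho(T_xc,e)<2^{-n}$. A \emph{minimal limit set} of $c$ is a nonempty closed $M\subseteq L(c)$ such that $L(e)=M$ for all $e\in M$.
\end{defn}

\begin{defn}\label{distaldef}
A tuple $(e_1,\dots,e_r)$ is \emph{recurrent} if for every $m$ there is an $x\geq m$ with $\rho(T_xe_l,e_l)<2^{-m}$ for all $l$. It is \emph{uniformly recurrent} if for every $m$ there is an $m'>m$ such that for every $y\geq m'$ some $v\subseteq[m,m')$ satisfies $\rho(T_{v\cup y}e_l,e_l)<2^{-m}$ for all $l$. A closed set is \emph{weakly rigid} if all finite tuples of its points are recurrent, and \emph{distal} if they are all uniformly recurrent.
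\end{defn}

For a single map, the minimal limit sets of $c$ are the minimal subsystems of its orbit closure, and uniform recurrence has its usual meaning. Weak rigidity is due to Glasner and Maon \cite{GM}. By a classical theorem of Ellis, a subsystem is distal in our sense exactly when it has no two distinct proximal points (see \cite{F}, Chapter 8). The usual proof of that equivalence goes through $\AET$, so within second-order arithmetic ``distal'' always refers to Definition \ref{distaldef}.

Minimal distal systems are towers of isometric extensions, and their heights are unbounded among the countable ordinals \cite{BF}. Working up such a tower one extension at a time would cost a jump at each level. In Section \ref{distal} we avoid the tower altogether. We use compactness to describe a closed set of IP-limits, and one simultaneous return of finitely many points to show that this set is nonempty. That gives $\IHT$ and $\AET$ in $\ACA$ for distal minimal limit sets (Theorem \ref{main}), an exact bound in the weakly rigid case (Theorem \ref{sharp}), and a bound for unique solutions in arbitrary systems (Theorem \ref{unique}). In Section \ref{gaps} we apply the method to nested gap counts (Theorem \ref{gapthm}). We close with some questions.

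\section{Hindman's Theorem for distal systems}\label{distal}

Spaces, closed sets, and continuous maps are coded as in \cite{Si}. In particular, $\Omega$ comes with finite sets $Q_n$ such that every point is within $2^{-n}$ of a member of $Q_n$. We use the standard consequences of compactness that are available in $\ACA$ (\cite{Si}, Sections III.2, IV.1, and IV.2). Thus emptiness of a closed set is a $\Sigma^0_1$ property of its code, and points can be chosen from a sequence of nonempty closed sets. We write $B(e,\varepsilon)$ and $B(K,\varepsilon)$ for the open $\varepsilon$-neighborhoods of a point and of a closed set.

A system is \emph{computable} if the metric, the sets $Q_n$, and the maps $T_s$ are uniformly computable. In such a system, every $P\gg Z$ computes a point of every nonempty $\Pi^0_1(Z)$ set, and the member of a $\Pi^0_1(Z)$ singleton is $Z$-computable.

We begin with the argument of Furstenberg and Weiss that turns an IP-limit into a block sequence.

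\begin{lem}[$\ACA$]\label{blocks}
If $d$ is an IP-limit of $c$, then there is a block sequence $(y_j)$ such that $T_wc$ and $T_wd$ lie in $B(d,2^{-j})$ for all $j$ and all $w\in\FU(y_j,y_{j+1},\dots)$. If the system and $c$ are computable, then $d$ computes such a sequence.
\end{lem}

\begin{proof}
Let $\delta_0=1$. Given $\delta_j$, search for a block $y_j$ above the earlier ones with $T_{y_j}c,T_{y_j}d\in B(d,\delta_j)$. Then find a positive rational $\delta_{j+1}\leq\delta_j/2$ such that $T_{y_j}$ maps $B(d,\delta_{j+1})$ into $B(d,\delta_j)$. By induction on the number of blocks in $w$, if the first block of $w$ is $y_j$, then $T_wc,T_wd\in B(d,\delta_j)$.
\end{proof}

In the shift system we have $c_i(w)=(T_wc)(i,\emptyset)$. Hence a subsequence of $(y_j)$, computed from the metric, solves $\IHT$ for $(c_i)$.

Our upper bounds all come from the next theorem. Its last step is related to Towsner's way of eliminating a color \cite{T}. The difference is that we eliminate all unwanted colors at once, and only in the verification.

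\begin{thm}[$\ACA$]\label{criterion}
Let $c$ be a point of a system, and let $K$ be a closed set with the following property.
\begin{enumerate}
\item[$(*)$] For every $n$ and all $e_1,\dots,e_r\in K$, where $r\geq 0$, there is an $x\geq n$ such that $T_xc\in B(K,2^{-n})$ and $\rho(T_xe_l,e_l)<2^{-n}$ for all $l$.
\end{enumerate}
Then $K$ contains an IP-limit of $c$. If the system and $c$ are computable and $K$ is $\Pi^0_1(Z)$, then $K$ has a nonempty $\Pi^0_1(Z')$ subset consisting of IP-limits of $c$.
\end{thm}

\begin{proof}
For $q\in Q_n$, let $C_{n,q}$ be the set of all $e\in K$ with $\rho(e,q)\leq 2^{-n}$ for which there is no $x\geq n$ such that
\[
T_xc\in B(q,2^{-n+1}) \quad\text{and}\quad T_xe\in B(q,2^{-n+1}).
\]
These sets are closed, uniformly in $n$ and $q$. Say that $q\in Q_n$ is \emph{$n$-good} if $C_{n,q}=\emptyset$. Although goodness quantifies over all points of $K$, compactness makes it a $\Sigma^0_1$ property. So we can form the closed sets
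\[
D_n=\{e \mid \rho(e,q)\leq 2^{-n}\text{ for some $n$-good } q\},
\qquad D=K\cap\bigcap_n D_n.
\]
In the computable case goodness is $\Sigma^0_1(Z)$, and therefore $D$ is $\Pi^0_1(Z')$.

First, every $d\in D$ is an IP-limit of $c$. Given $n$, take an $n$-good $q$ with $\rho(d,q)\leq 2^{-n}$. Since $d\in K$ and $d\notin C_{n,q}$, there is an $x\geq n$ with $T_xc,T_xd\in B(q,2^{-n+1})$. Both points are within $3\cdot 2^{-n}$ of $d$, and $n$ was arbitrary.

It remains to show that $D\neq\emptyset$. By compactness it suffices to find a point in $K\cap D_0\cap\dots\cap D_N$ for each $N$. For each $n\leq N$ and each $q\in Q_n$ that is not $n$-good, choose $e_{n,q}\in C_{n,q}$. Apply $(*)$ to this finite list. We obtain $x\geq N$ and $e\in K$ such that
\[
\rho(T_xc,e)<2^{-N} \quad\text{and}\quad \rho(T_xe_{n,q},e_{n,q})<2^{-N}
\]
for all the chosen points. Fix $n\leq N$, and take $q\in Q_n$ with $\rho(e,q)\leq 2^{-n}$. Then $T_xc\in B(q,2^{-n+1})$. If $q$ were not $n$-good, we would also have $T_xe_{n,q}\in B(q,2^{-n+1})$, contradicting $e_{n,q}\in C_{n,q}$. So $q$ is $n$-good, and $e\in D_n$.
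\end{proof}

The complement of $L(c)$ is the union of the basic open balls $V$ such that, for some $m$, no $x\geq m$ has $T_xc\in V$. So $L(c)$ exists as a closed set in $\ACA$, and it is $\Pi^0_1(0')$ in the computable case. By sequential compactness it is nonempty, and for each $\varepsilon>0$ we have $T_xc\in B(L(c),\varepsilon)$ whenever $\min x$ is large enough. If $L(c)$ is weakly rigid, then it satisfies $(*)$, and we get the following.

\begin{cor}[$\ACA$]\label{rigid}
If $L(c)$ is weakly rigid, then $c$ has an IP-limit. If the system and $c$ are computable, then every $P\gg 0''$ computes one.
\end{cor}

This bound is exact. A \emph{gap} of a finite set is a pair $(a,b)$ of consecutive elements of it.

\begin{thm}\label{sharp}
A set $P$ computes a solution to every computable instance of $\IHT$ with weakly rigid limit set if and only if $P\gg 0''$.
\end{thm}

\begin{proof}
Sufficiency follows from Corollary \ref{rigid} and Lemma \ref{blocks}. For necessity, use the Limit Lemma twice to get a computable $\{0,1\}$-valued function $f_i(a,b)$ such that $g_i(a)=\lim_bf_i(a,b)$ always exists and $\lim_ag_i(a)=\Phi_i^{0''}(i)$ whenever the latter is defined and less than $2$. Working modulo $2$, let $c_i(w)$ be the sum of $f_i(a,b)$ over the gaps $(a,b)$ of $w$. Put $h_i(\emptyset)=0$, and $h_i(u)=c_i(u)+g_i(\max u)$ for $u\neq\emptyset$. For fixed $i$ and $u$, and for all $x$ with $\min x$ large enough,
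\begin{equation}\label{additive}
c_i(u\cup x)=h_i(u)+c_i(x) \quad\text{and}\quad h_i(u\cup x)=h_i(u)+h_i(x).
\end{equation}

By the first equation, every $e\in L(c)$ satisfies $e(i,u)=h_i(u)+e(i,\emptyset)$. By the second, $(T_xe)(i,u)=e(i,u)+h_i(x)$ when $\min x$ is large. To see that $L(c)$ is weakly rigid, it is therefore enough to find for each $n$ an $x\geq n$ with $h_i(x)=0$ for all $i<n$. Choose $n\leq s_1<\dots<s_{2^n}$ with $f_i(s_t,s_{t+1})=g_i(s_t)$ for all $i<n$ and $t<2^n$. Then
\[
h_i(\{s_t,\dots,s_{t'}\})=g_i(s_t)+\dots+g_i(s_{t'}).
\]
Two of the $2^n+1$ partial sums of the vectors $(g_i(s_t))_{i<n}$ agree, and this gives $x$.

Now let $(y_j)$ be a solution, and let $\nu_i=c_i(y_i)$. For $j\geq i$, apply \eqref{additive} with $u=y_j$ and with $x$ a much later block. We get $h_i(y_j)=0$, that is, $\nu_i=g_i(\max y_j)$. Hence $i\mapsto 1-\nu_i$ is $\{0,1\}$-valued and diagonally noncomputable relative to $0''$, so the solution has PA degree over $0''$.
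\end{proof}

We now weaken the hypothesis so that it concerns only minimal limit sets. The construction in the next lemma is the usual one for minimal subsystems (compare \cite{D}), adapted to a sequence of maps.

\begin{lem}[$\ACA$]\label{minimal}
Every point $c$ has a minimal limit set $M$ with the following properties.
\begin{enumerate}
\item[(M1)] For every $\varepsilon>0$ there is an $m$ such that $T_x(M)\subseteq B(M,\varepsilon)$ for all $x\geq m$.
\item[(M2)] Every point of $M$ is uniformly recurrent.
\item[(M3)] For every uniformly recurrent tuple $(e_1,\dots,e_r)$ and every $n$, there is an $x\geq n$ such that $T_xc\in B(M,2^{-n})$ and $\rho(T_xe_l,e_l)<2^{-n}$ for all $l$.
\end{enumerate}
If the system and $c$ are computable, then $M$ can be taken to be $\Pi^0_1(0'')$.
\end{lem}

\begin{proof}
For a basic open ball $V$ and a number $m$, consider the closed set
\[
F(V,m)=\{e\mid T_xe\notin V\text{ for all }x\geq m\}.
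\]
If $e'\in L(e)$, then $T_xe'$ is a limit of points $T_{x\cup y}e$ with $x<y$. It follows that $L(e)\subseteq F(V,m)\setminus V$ for $e\in F(V,m)$, and that $L(e)\subseteq L(c)$ for $e\in L(c)$.

Run through all pairs $(V,m)$. \emph{Accept} a pair if $F(V,m)$ meets the intersection of $L(c)$ with the sets $F(V',m')$ for the previously accepted pairs. Each decision asks whether a closed set from a fixed list is nonempty. So the recursion can be carried out in $\ACA$, and with oracle $0''$ in the computable case. Let $F$ be the intersection of $L(c)$ with all accepted $F(V,m)$, which is nonempty by compactness. Let $M$ be the complement of the union of the accepted balls.

We claim that $L(e)=M$ for every $e\in F$. The first paragraph gives $L(e)\subseteq M\cap F$. If $e'\notin L(e)$, then there is a pair $(V,m)$ with $e'\in V$ and $e\in F(V,m)$. The point $e$ shows that this pair was accepted, so $e'\notin M$. This proves the claim. It follows that $\emptyset\neq M\subseteq F$, and so $M$ is a minimal limit set.

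For (M1), cover the compact set $\Omega\setminus B(M,\varepsilon)$ by finitely many accepted balls, and take the largest of the corresponding numbers $m$.

For (M2), fix $e\in M$ and $m$. The open sets $T_v^{-1}B(e,2^{-m})$ with $v\geq m$ cover $M$, because $e\in L(e')$ for all $e'\in M$. Finitely many of them cover $B(M,\varepsilon)$ for some $\varepsilon>0$. Take $m'$ above these finitely many $v$ and so large that $T_ye\in B(M,\varepsilon)$ for all $y\geq m'$.

For (M3), fix $e\in M$. By (M1) there is an $m\geq n$ such that $T_ve\in B(M,2^{-n})$ for all $v\geq m$, and this also holds for $v=\emptyset$. Let $m'$ be given by the uniform recurrence of the tuple. Since $e\in L(c)$, there is a $y\geq m'$ with $T_yc$ so close to $e$ that $T_vT_yc\in B(M,2^{-n})$ for every $v\subseteq[m,m')$. For one such $v$, the set $x=v\cup y$ satisfies $\rho(T_xe_l,e_l)<2^{-m}$ for all $l$.
\end{proof}

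\begin{thm}[$\ACA$]\label{main}
If every minimal limit set of $c$ is distal, then $c$ has a uniformly recurrent IP-limit. If the system and $c$ are computable, then every $P\gg 0'''$ computes one.
\end{thm}

\begin{proof}
Let $M$ be as in Lemma \ref{minimal}. Since $M$ is distal, (M3) says that $M$ satisfies $(*)$. Apply Theorem \ref{criterion} with $K=M$, and with $Z=0''$ in the computable case.
\end{proof}

Specializing to the shift system and to a single map, we obtain the next corollary.

\begin{cor}
$\ACA$ proves $\HT$ and $\IHT$ for all instances whose minimal limit sets are distal. It also proves $\AET$ for all compact dynamical systems whose minimal subsystems are distal.
\end{cor}

The set $D$ from Theorem \ref{criterion} is useful even without distality. The IP-limits of a computable point form a $\Pi^0_2$ set, and $\Pi^0_2$ singletons in general can compute $0^{(\omega)}$ and much more. Here uniqueness forces an arithmetical bound.

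\begin{thm}\label{unique}
Let $c$ be a computable point of a computable system. If $c$ has only one uniformly recurrent IP-limit $d$, then $d$ is computable from $0'''$. In particular, for a single map, if $c$ is proximal to only one uniformly recurrent point, then that point is computable from $0'''$.
\end{thm}

\begin{proof}
Let $M$ be as in Lemma \ref{minimal}, and define $D$ as in the proof of Theorem \ref{criterion} with $K=M$. Without using $(*)$, we showed there that $D$ is a $\Pi^0_1(0''')$ set of IP-limits of $c$. By (M2), $D\subseteq\{d\}$. So it suffices to prove that $d\in D$.

Fix $e\in M$, and put $\delta_0=1$. Given $\delta_j$, use (M1)--(M3) to choose a block $y_j$ above the earlier ones such that
\[
T_{y_j}e\in B(e,\delta_j) \quad\text{and}\quad T_{y_j}(M\cup\{c\})\subseteq B(M,\delta_j).
\]
Choose a positive $\delta_{j+1}\leq\delta_j/2$ such that $T_{y_j}$ maps $B(e,\delta_{j+1})$ into $B(e,\delta_j)$ and $B(M,\delta_{j+1})$ into $B(M,\delta_j)$. As in Lemma \ref{blocks}, every union $w$ with first block $y_j$ satisfies $T_we\in B(e,\delta_j)$ and $T_wc\in B(M,\delta_j)$.

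By Hindman's Theorem in its topological form (\cite{F}, Chapter 8), there is a block sequence of such unions along whose finite unions $w$ the points $T_wc$ converge, as $\min w\to\infty$, to a point $d'$. Then $d'\in M$. Since $T_wd'=\lim_{w'}T_{w\cup w'}c$, we also have $T_wd'\to d'$. So $d'$ is a uniformly recurrent IP-limit of $c$, and $d'=d$.

We have shown that $d\in M$ and that for all $e\in M$ and all $n$ there is an $x\geq n$ with $\rho(T_xc,d)<2^{-n}$ and $\rho(T_xe,e)<2^{-n}$. Hence every $q\in Q_n$ with $\rho(d,q)\leq 2^{-n}$ is $n$-good, and $d\in D$.
\end{proof}

\section{Hindman's Theorem for colorings that count gaps}\label{gaps}

We first show that an IP-limit lifts through any well-ordered tower of finite group extensions, at a cost that does not depend on the tower.

\begin{defn}
Let $(\Omega,(T_s))$ be a system, let $G_0,G_1,\dots$ be finite groups with product $X$, and let $\prec$ be a well-ordering of $\N$. A \emph{cascade} over $\Omega$ is a system on $\Omega\times X$ of the form
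\[
S_s(\omega,z)=\bigl(T_s\omega,\ (\varphi_{s,i}(\omega,z)\,z_i)_{i\in\N}\bigr),
\]
where each $\varphi_{s,i}:\Omega\times X\to G_i$ is continuous and depends only on $\omega$ and on the coordinates $z_k$ with $k\prec i$.
\end{defn}

Each $S_x$ then has the same form, with functions $\varphi_{x,i}$ satisfying
\begin{equation}\label{cocycle}
\varphi_{x\cup y,i}(p)=\varphi_{x,i}(S_yp)\,\varphi_{y,i}(p)\qquad\text{for } x<y.
\end{equation}
As $s$ varies, one coordinate may consult infinitely many earlier ones.

\begin{thm}[$\ACA$]\label{lift}
Consider a cascade over $\Omega$, and let $\alpha$ be an IP-limit of $a\in\Omega$. Then every point $(a,z^0)$ has an IP-limit of the form $(\alpha,z)$. If the cascade and $(a,z^0)$ are computable and $\alpha$ is $Z$-computable, then every $P\gg Z'$ computes one.
\end{thm}

\begin{proof}
We verify $(*)$ for $K=\{\alpha\}\times X$, which is $\Pi^0_1(Z)$ in the computable case. The inductive step is a version of Furstenberg's argument that group extensions preserve recurrence (\cite{F}, Chapter 1).

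Apply Lemma \ref{blocks} to $a$ and $\alpha$, and write $\FU_j$ for $\FU(y_j,y_{j+1},\dots)$. Fix $z^1,\dots,z^r\in X$. Call a finite set $J\subseteq\N$ \emph{returnable} if for every $j$ there is an $x\in\FU_j$ such that $\varphi_{x,i}(\alpha,z^l)=1$ for all $i\in J$ and $1\leq l\leq r$. For $x\in\FU_j$, both $T_xa$ and $T_x\alpha$ are within $2^{-j}$ of $\alpha$. So $(*)$ follows once we know that every finite set is returnable.

Suppose otherwise. The empty set is returnable, and returnability is arithmetical. Hence there is a $\prec$-least $i$ that is the $\prec$-greatest element of a nonreturnable set $J$. Fix $j$ witnessing that $J$ is not returnable. The maps $S_x$ act on
\[
Y=\Omega\times\prod_{k\prec i}G_k,
\]
and each $\varphi_{x,i}$ is a continuous function on $Y$. Let $p^l$ be the projection of $(\alpha,z^l)$ to $Y$. By the choice of $i$, given neighborhoods $U^l$ of the points $p^l$, there are $x\in\FU_j$ with $\min x$ arbitrarily large such that $S_xp^l\in U^l$ for all $l$.

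Let $N=|G_i|^r$. We choose $x_1<\dots<x_N$ in $\FU_j$ and neighborhoods $U^l_t$ of $p^l$. Let $U^l_1$ consist of the points that agree with $p^l$ at the coordinates in $J\setminus\{i\}$. Given the sets $U^l_t$, choose $x_t$ above the earlier ones with $S_{x_t}p^l\in U^l_t$ for all $l$, and put $g^l_t=\varphi_{x_t,i}(p^l)$. Let $U^l_{t+1}$ be a basic neighborhood of $p^l$ that $S_{x_t}$ maps into $U^l_t$ and on which $\varphi_{x_t,i}$ is constant. This finite recursion uses only arithmetical conditions.

For $w=x_t\cup x_{t+1}\cup\dots\cup x_{t'}$, downward induction on $t$ and \eqref{cocycle} give
\[
S_wp^l\in U^l_t \quad\text{and}\quad \varphi_{w,i}(p^l)=g^l_tg^l_{t+1}\cdots g^l_{t'}.
\]
We may take $U^l_{t+1}\subseteq U^l_t$ throughout, so $S_wp^l\in U^l_1$. Thus $\varphi_{w,k}(\alpha,z^l)=1$ for $k\in J\setminus\{i\}$. Among the $N+1$ elements $(g^l_1\cdots g^l_t)_{1\leq l\leq r}$ of $G_i^r$, where $0\leq t\leq N$, two are equal. For the corresponding $w$ we also have $\varphi_{w,i}(p^l)=1$ for all $l$. Since $w\in\FU_j$, this contradicts the choice of $j$.
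\end{proof}

We now translate this into a statement about colorings.

\begin{defn}\label{gapdef}
A sequence of colorings $c_i$ with values in finite groups $G_i$ \emph{counts gaps} if there are a well-ordering $\prec$ of $\N$, finite sets $J(i,s)\subseteq\{k\mid k\prec i\}$, and a function $\varphi$ such that
\begin{equation}\label{recursion}
c_i(\{s\}\cup w)=\varphi\bigl(i,s,\min w,\max w,(c_k(w))_{k\in J(i,s)}\bigr)\cdot c_i(w)
\end{equation}
whenever $w\geq s+1$. The colors of singletons are arbitrary. We call the sequence \emph{computable} if the groups, the colorings, $J$, and $\varphi$ are computable. The ordering $\prec$ need not be.
\end{defn}

So each gap of a set contributes a weight to $c_i$. The weight may depend on the gap, on the largest element of the set, and on finitely many earlier counts for the part of the set above the gap.

\begin{thm}\label{gapthm}
$\ACA$ proves $\IHT$ for all sequences that count gaps. If such a sequence is computable, then every $P\gg 0'''$ computes a solution.
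\end{thm}

\begin{proof}
We start with a sequence of finite colorings $a_i$ that depend only on endpoints, say $a_i(w)=f_i(\min w,\max w)$ for $w\neq\emptyset$, with each $f_i$ total. Let $a$ be the corresponding point of the shift system. Let $(\psi_i(s))_{i,s}$ be a cluster point of $(f_i(s,t))_{i,s}$ as $t\to\infty$, and let $(\theta_i)_i$ be a cluster point of $(\psi_i(s))_i$ as $s\to\infty$. Define
\[
\alpha(i,\emptyset)=\theta_i, \qquad \alpha(i,u)=\psi_i(\min u)\quad\text{for } u\neq\emptyset.
\]
Given $n$, choose $s\geq n$ with $\psi_i(s)=\theta_i$ for all $i<n$. Then choose $t>s$ with $f_i(s',t)=\psi_i(s')$ for all $i<n$ and $s'\leq s$. For $x=\{s,t\}$, both $T_xa$ and $T_x\alpha$ agree with $\alpha$ at all $(i,u)$ with $i<n$ and $u\subseteq[0,n)$. So $\alpha$ is an IP-limit of $a$.

The cluster points of a $Z$-computable sequence form a nonempty $\Pi^0_1(Z')$ class. If $a$ is computable, the Low Basis Theorem \cite{JS} therefore lets us choose $\psi$ with $(\psi\oplus 0')'\leq_T0''$, and then $\theta$ with $(\theta\oplus 0'')'\leq_T0'''$. In that case $\alpha'\leq_T0'''$.

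Now let $(c_i)$ count gaps. For each pair $(i,s)$ and each nonempty $w$, let $a_{i,s}(w)$ be the finite table
\[
\nu\mapsto\varphi(i,s,\min w,\max w,\nu),\qquad \nu\in\prod_{k\in J(i,s)}G_k.
\]
Let $a_{i,s}(\emptyset)$ be the table with constant value $c_i(\{s\})$. These are finite colorings that depend only on endpoints. Let $a$ be their point in the shift system $\Omega$, and let $\alpha$ be its IP-limit as above. Define a cascade over $\Omega$ by letting $\varphi_{s,i}(\omega,z)$ be the value of the table $\omega((i,s),\emptyset)$ at $(z_k)_{k\in J(i,s)}$. By \eqref{recursion} and induction on $|w|$,
\[
S_w(a,1)=\bigl(T_wa,\ (c_i(w))_{i\in\N}\bigr)\qquad\text{for all } w\neq\emptyset,
\]
where $1$ is the identity of $X$. By Theorem \ref{lift}, the point $(a,1)$ has an IP-limit, and in the computable case every $P\gg 0'''$ computes one. Lemma \ref{blocks} now gives a block sequence, and a subsequence of it solves $\IHT$ for $(c_i)$.
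\end{proof}

The low and cone avoidance basis theorems \cite{JS}, relativized to $0'''$, give the following.

\begin{cor}\label{nogo}
Every computable sequence that counts gaps has a solution $H$ with $H'\leq_T0^{(4)}$, and so has a $\Delta^0_5$ solution. For each $C\not\leq_T0'''$, it has a solution that does not compute $C$.
\end{cor}

The coloring used to derive $\ACA$ in \cite{BHS}, and again in \cite{DJSW}, is the parity of the number of very short gaps. Whether a gap is very short depends only on its endpoints and on the largest element of the set. So this coloring satisfies \eqref{recursion} with $J(i,s)=\emptyset$, and we have a reversal.

\begin{cor}
Over $\RCA$, the restriction of $\IHT$ to sequences that count gaps is equivalent to $\ACA$.
\end{cor}

Liao's colorings are defined differently. Suppose that for each $n$ and each $w\geq n+1$ we are given a \emph{request} $R(n,w)$, which is a finite set with largest element $n$. For any modulus $r$, Liao \cite{L} constructs a coloring $c$ with values in $\mathbb{Z}/r\mathbb{Z}$, computable from $R$, such that
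\begin{equation}\label{request}
c(R(n,w)\cup w)=c(w)+1.
\end{equation}
Given a sequence $(c_k)$ that counts gaps, call a function of $w$ \emph{admissible} if it is determined by $\min w$, $\max w$, and a fixed finite list of the values $c_k(w)$.

\begin{prop}
If $R(n,\cdot)$ is admissible for each $n$ and $c$ satisfies \eqref{request}, then $c$ satisfies a recursion of the form \eqref{recursion} that refers only to the $c_k$. This recursion can be found effectively from the given data.
\end{prop}

\begin{proof}
If $h$ is admissible, then so is $w\mapsto h(\{n\}\cup w)$ on the sets $w\geq n+1$, by \eqref{recursion}. For nonempty $w>u$, put $\Delta_u(w)=c(u\cup w)-c(w)$. We show that each $\Delta_u$ is admissible, by induction on $\max u$. We have $\Delta_\emptyset=0$. If $\max u=n$, then \eqref{request} gives
\[
\Delta_u(w)=\Delta_{u\setminus\{n\}}(\{n\}\cup w)-\Delta_{R(n,w)\setminus\{n\}}(\{n\}\cup w)+1.
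\]
The function $R(n,\cdot)$ is admissible and has finitely many possible values, so the right side is admissible. The case $u=\{s\}$ is the required recursion.
\end{proof}

The coloring that defeats $\Delta^0_3$ sets in \cite{L} uses requests that depend only on endpoints. For $\Pi^0_3$ sets, Liao first builds infinitely many colorings of that kind and then uses their values as requests. By the proposition, these colorings belong to sequences that count gaps, and so do all colorings obtained by repeating the procedure along a well-ordering. By Corollary \ref{nogo}, no such computable construction excludes $\Delta^0_5$ solutions.

The coloring in \cite{CKLZ} uses one more operation. It is a gap count with $\min w$ as a parameter, such as $w\mapsto c_{\min w}(w)$. To cover it, define a \emph{reset} over a system $\Omega$ to be a system on $\Omega\times X$, with $X$ compact, of the form
\[
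S_s(\omega,z)=(T_s\omega,g_s(\omega)),
\]
where each $g_s$ is continuous.

\begin{prop}[$\ACA$]\label{reset}
Theorem \ref{lift} also holds for resets in place of cascades.
\end{prop}

\begin{proof}
For nonempty $x$ we can write $S_x(\omega,z)=(T_x\omega,g_x(\omega))$ with $g_x$ continuous. Apply Lemma \ref{blocks} to $a$ and $\alpha$, and let $z$ be a cluster point of the sequence $g_{y_j}(\alpha)$. In the computable case, every $P\gg Z'$ computes such a $z$. Take $j$ large with $g_{y_j}(\alpha)$ close to $z$, and let $x=y_j\cup y_{j'}$. As $j'\to\infty$, both $S_x(a,z^0)$ and $S_x(\alpha,z)$ tend to $(T_{y_j}\alpha,g_{y_j}(\alpha))$, which is close to $(\alpha,z)$.
\end{proof}

\begin{cor}\label{alternate}
For each fixed $r$, $\ACA$ proves $\IHT$ for all sequences of colorings obtained from endpoint colorings by $r$ successive cascades and resets. The computable ones have arithmetical solutions, at a level that depends only on $r$.
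\end{cor}

\section{Open Questions}

We have not decided whether $\ACA$ proves $\HT$ for all colorings, nor the corresponding question from \cite{DJSW} for bounded sums. Our argument uses distality at just one place. In the proof of Theorem \ref{criterion}, the finitely many witnesses $e_{n,q}$ have to return at the same time. In a general minimal set each of them is recurrent, but the tuple need not be. The simplest case that we cannot handle is an infinite tower in which cascades alternate with resets. Can the level in Corollary \ref{alternate} be made independent of $r$?

Theorem \ref{sharp} is exact, but we have not shown that $0'''$ is optimal in Theorems \ref{main}, \ref{unique}, and \ref{gapthm}. It would also be interesting to know whether Theorem \ref{unique} extends to points with finitely or countably many uniformly recurrent IP-limits.

Finally, does $\ACA$ prove Ellis's theorem that in a compact dynamical system without distinct proximal points, every point is uniformly recurrent? If so, then for a single map Theorem \ref{main} holds in $\ACA$ with either definition of distality.

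\end{document}
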